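\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\re}{\operatorname{Re}}

\title{Undecidability of the $N$-body problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Newtonian problem of $7749$ bodies in $\R^{3876}$ is Turing complete in the sense of reachability from computable initial states.
There is a bounded solution for which no algorithm can decide whether it enters a given open semialgebraic set.
The masses are algebraic over $\Q(\pi)$, and neither they nor the solution depend on a Turing machine.
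The bodies come in groups, each rotating in a plane of its own.
After reduction the solution approaches a highly degenerate relative equilibrium, and combinations of the cyclic angles grow like powers of a single variable.
These angles exhibit every tuple of integers, which turns Hilbert's tenth problem into a question about the orbit.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ positive masses $\mathsf m_i$ with positions $\mathbf r_i\in\R^d$ obey Newton's equations
\[
   \ddot{\mathbf r}_i=\sum_{j\ne i}\mathsf m_j\frac{\mathbf r_j-\mathbf r_i}{\|\mathbf r_j-\mathbf r_i\|^3},\quad i=1,\dots,N .
\]
A flow is called Turing complete if, from a Turing machine and an input, one can construct a point and an open set such that the orbit of the point meets the set exactly when the machine halts with a prescribed output \cite{Tao17,CMPP21}. The idea goes back to Moore \cite{Moore90}. Cardona, Miranda and Peralta-Salas ask whether Newton's equations have this property for some $N$ and some masses \cite[Open problem 1]{CMP24}, and the question is repeated in \cite{GMP25}.

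The goal of this paper is to give a positive answer when $d$ is large. Turing complete flows are known for potential wells \cite{Tao17}, ideal fluids \cite{CMPP21} and planar billiards \cite{MR25}. In these examples a potential, a metric or a wall can be designed freely, while here only finitely many numbers are available. For point particles, Reif and Tate \cite{RT93} proved that reachability is PSPACE-hard for charges in $\R^3$. Smith \cite{Smith06} argued from non-collision singularities that motions with arbitrary real initial data cannot be simulated. Garrido and Mart\'in \cite{GM26} approximate every symplectic map of the disk within a family of restricted problems. None of these results gives an undecidable question about an orbit with finitely described data.

The finite description matters. If one only asks that the initial state be computable, the run of the machine can be written into its digits beforehand, for instance as an itinerary in a horseshoe; see the discussion in \cite{MR25}. Our construction does not do this. Let $\F$ be the field of real numbers that are algebraic over $\Q(\pi)$. The masses lie in $\F$. The solution converges to a relative equilibrium, and it is the fixed point of a contraction whose coefficients are finitely many numbers in $\F(i)$. The same masses and the same solution serve for all machines. The input is a translation of the initial state, and the target set is given by polynomial conditions with rational coefficients.

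The method is taken from Dullin and Scheurle \cite{DS19}. They reduce the 3-body problem in $\R^4$ and study relative equilibria, of the kind introduced in \cite{AC98}, in which each Jacobi vector rotates in its own plane. Every plane carries a conserved momentum and a cyclic angle with its own frequency. The equilibria are found from an effective potential, which is analysed in a limit where Kepler problems decouple. They use a non-degenerate minimum to obtain stability. We use many planes and a critical point that is degenerate to high order. A solution then approaches the equilibrium like $t^{-1/q}$ with $q$ large, and the cyclic angles pick up the powers $t^{1/q},t^{2/q},\dots,t$.

Several other ingredients are borrowed. The limit of a dominant mass is as in \cite{Moeckel94}, and masses on a ring serve as tuning parameters in \cite{GM26}. Detecting integer solutions with trigonometric functions is due to Richardson \cite{Richardson68}, see also \cite{Laczkovich03}, and undecidability for fractional parts of polynomials appears in \cite{AK23}. The passage from a formal to a true solution is Kuznetsov's theorem \cite{Kuznetsov72}, of which we need an effective form.

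Our answer has two limitations. The dimension is large, and nothing is proved for $d\le3$. Moreover, the initial coordinates are computable but are not claimed to be rational, and the orbit performs an exhaustive search instead of imitating the machine step by step. The stricter notion of simulation in \cite{MR25} therefore remains open for the $N$-body problem.

\section{Rotation Reduction}

Write $\R^d=\C\oplus\C^B$ and place a body of mass $1$ at the origin. The other $4B$ bodies form $B$ \emph{quartets}, labelled by $b$. The bodies of quartet $b$ have mass $\eps m_b/4$ each and positions $\pm\zeta_b\pm z_b$, with independent signs. Here $\zeta_b$ lies in the first plane, which is common to all quartets, and $z_b$ lies in a plane that no other quartet uses. These configurations are the fixed points of the sign changes of the planes, combined with permutations of equal masses. Hence they form an invariant subsystem.

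Set $\zeta_b=\rho_be^{i\varphi_b}$, $z_b=h_be^{i\theta_b}$ and $r_b^2=\rho_b^2+h_b^2$. After division by $\eps$ the Lagrangian is
\[
   \sum_b m_b\Bigl(\tfrac12|\dot\zeta_b|^2+\tfrac12|\dot z_b|^2+\frac1{r_b}\Bigr)+\eps P,
\]
where
\[
   P=\sum_{b<c}\sum_\pm\frac{m_bm_c}{2\sqrt{r_b^2+r_c^2\pm2\rho_b\rho_c\cos(\varphi_b-\varphi_c)}}
     +\sum_b\frac{m_b^2}{16}\Bigl(\frac1{\rho_b}+\frac1{h_b}+\frac1{r_b}\Bigr).
\]
There is no collision as long as all $\rho_b$ and $h_b$ are positive. We single out a reference quartet $b=0$ with $m_0=1$, and define $\alpha_b=\varphi_b-\varphi_0$ and $G_b=\rho_b^2\dot\varphi_b$.

\begin{Lemma}\label{lem:red}
The momenta $\ell_b=h_b^2\dot\theta_b$ and $\mu=\sum m_bG_b$ are conserved. With $G_0$ eliminated by means of $\mu$, the reduced equations are
\begin{equation}\label{eqn:red}
\begin{aligned}
   \ddot\rho_b&=\frac{G_b^2}{\rho_b^3}-\frac{\rho_b}{r_b^3}+\frac{\eps}{m_b}\frac{\partial P}{\partial\rho_b}, &\qquad
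   \ddot h_b&=\frac{\ell_b^2}{h_b^3}-\frac{h_b}{r_b^3}+\frac{\eps}{m_b}\frac{\partial P}{\partial h_b},\\
   \dot\alpha_b&=\frac{G_b}{\rho_b^2}-\frac{G_0}{\rho_0^2}, &
   \dot G_b&=\frac{\eps}{m_b}\frac{\partial P}{\partial\alpha_b}\qquad(b\ne0).
\end{aligned}
\end{equation}
They conserve
\[
   H=\sum_bm_b\Bigl(\frac{\dot\rho_b^2+\dot h_b^2}2+\frac{G_b^2}{2\rho_b^2}+\frac{\ell_b^2}{2h_b^2}-\frac1{r_b}\Bigr)-\eps P,
\]
and the cyclic angles satisfy $\dot\theta_b=\omega_b:=\ell_b/h_b^2$.
\end{Lemma}
\begin{proof}
The Lagrangian does not depend on the $\theta_b$, and it depends on the $\varphi_b$ only through their differences. The rest is Lagrange's equations in polar coordinates.
\end{proof}

We always take $\ell_b=1-y_b$ with $0<y_b<1$, and $\mu=\sum m_by_b$. The \emph{parameters} are $\eps$, the $m_b$ and the $y_b$. Equations \eqref{eqn:red} remain analytic when some $m_b$ with $b\neq 0$ vanish. Such massless quartets do not act on any other quartet.

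A second quartet $b=s$, called the \emph{slow} quartet, is also singled out. Write \eqref{eqn:red} as a first order system $\dot x=f(x)$ with $x=(\xi,X)$, where $\xi=\alpha_s$. A tilde, as in $\tilde x$ and $\tilde f$, means that the $G_s$-component is omitted. Then $\tilde f$ has as many components as $X$.

\section{Effective Potential}

For $\eps\to0$ the equilibria of \eqref{eqn:red} are governed by a function of the angles $\beta_b=2\alpha_b$ alone. Define
\[
   W(y,\beta)=\frac12\sum_\pm\bigl(2\pm2\sqrt y\cos\tfrac\beta2\bigr)^{-1/2}=\sum_{\nu\in\mathbb Z}W_\nu(y)e^{i\nu\beta},
   \qquad
   \cU=\sum_{b<c}m_bm_cW(y_by_c,\beta_b-\beta_c).
\]
By the binomial series $W$ is a power series in $y\cos^2(\beta/2)$ with positive coefficients. Therefore, for $\nu\ge0$,
\[
   W_{-\nu}(y)=W_\nu(y)=w_\nu y^\nu+w_\nu'y^{\nu+1}+\dots
\]
has positive coefficients, and $|W_\nu(y)|\le2|y|^\nu$ for $|y|\le\frac12$.

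Keep $\beta_0=0$ and $\beta_s=2\xi$ fixed. An \emph{arrangement} is a solution, at $\xi=0$, of the equations $m_b^{-1}\partial\cU/\partial\beta_b=0$, $b\ne0,s$, at which their Jacobian is invertible. It continues analytically in $\xi$ and in the parameters. The value $\cV(\xi)$ of $\cU$ along this continuation is our effective potential. For a massless quartet $b\neq s$ put
\[
   \Phi_b(y_b,\xi)=\frac{\partial\cV}{\partial m_b}=\sum_{c\ne b}m_cW(y_by_c,\beta_b-\beta_c).
\]

\begin{Lemma}\label{lem:static}
Given an arrangement with $m_s>0$, the following holds for small $\eps>0$. The equation $\tilde f=0$ defines an analytic curve $x^*(\xi)=(\xi,X^*(\xi))$ near $\xi=0$, along which $\partial_X\tilde f$ is invertible and $\partial_XH=0$. The energy $E(\xi)=H(x^*(\xi))$ and the frequencies $\omega_b^*(\xi)=\omega_b(x^*(\xi))$ of the massless quartets satisfy
\begin{equation}\label{eqn:limit}
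   E'=-\eps\bigl(\cV'+O(\eps)\bigr),\qquad
   \frac{\partial\omega_b^*}{\partial\ell_b}=-\eps\Bigl(\frac{\partial^2\Phi_b}{\partial y_b^2}+O(\eps)\Bigr),
\end{equation}
with remainders that are analytic in $\xi$ and the parameters. Finally, at $\xi=0$,
\[
   M:=\partial_X^2H(Z,Z)<0,\qquad\text{where}\quad Z=(\partial_X\tilde f)^{-1}\frac{d\tilde x^*}{d\xi}.
\]
\end{Lemma}
\begin{proof}
Divide the $\dot G_b$-components of $\tilde f$ by $\eps$, and then set $\eps=0$. The radial equations say that $(\rho_b,h_b)$ is a critical point of $G_b^2/2\rho^2+\ell_b^2/2h^2-1/r$. This point is a non-degenerate minimum with value $-\frac12(G_b+\ell_b)^{-2}$, and at it
\[
   G_b/\rho_b^2=\ell_b/h_b^2=r_b^{-3/2}=(G_b+\ell_b)^{-3}.
\]
The equations $\dot\alpha_b=0$ now say that $G_b+\ell_b$ is independent of $b$. By the choice of $\mu$ this gives $G_b=\rho_b^2=y_b$ and $r_b=1$, and the linearised equations have only the trivial solution. At these radii $P$ differs from $\cU$ by a constant, so the remaining equations are those of an arrangement. The Jacobian is block triangular and invertible, and the implicit function theorem gives $x^*$, analytic down to $\eps=0$.

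Each component of $\partial_XH$ is a multiple of a component of $\tilde f$. Hence $\partial_XH=0$ along $x^*$, and $E'=-\eps\,\partial P/\partial\alpha_s$, which gives the first formula. Let $\Omega=G_0/\rho_0^2$. Subtracting the two radial equations of a massless quartet gives
\[
   \omega_b^{*2}-\Omega^2=\frac\eps{m_b}\Bigl(\frac1{\rho_b}\frac{\partial P}{\partial\rho_b}-\frac1{h_b}\frac{\partial P}{\partial h_b}\Bigr)
   =2\eps\Bigl(\frac{\partial\Phi_b}{\partial y_b}+O(\eps)\Bigr).
\]
Since $\Omega$ does not depend on $\ell_b$ and $\omega_b^*=1+O(\eps)$, the second formula follows.

All components of $d\tilde x^*/d\xi$ other than the angles are $O(\eps)$. After the same division by $\eps$, the linear system for $Z$ therefore has a regular limit. In the limit the components $\delta\dot\rho_b,\delta\dot h_b$ of $Z$ vanish, and $(\delta\rho_b,\delta h_b,\delta G_b)$ is tangent to the family of minima above. The equation belonging to $\dot\xi$ reads $-3(\delta G_s-\delta G_0)=1$. For $\eps=0$ the function $H$ does not depend on the angles, so $M\to-3\sum m_b\,\delta G_b^2<0$.
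\end{proof}

The number $M$ is the effective mass of the motion along $x^*$.

\section{A degenerate relative equilibrium}

Fix $q\ge1$ and set $K=2q+4$ and $\bar\beta_j=2\pi j/K$ for $j$ modulo $K$. The \emph{ring} consists of $K$ quartets of mass $1$ with a common parameter $y_R$ and angles near $\bar\beta_j$. The one with $j=0$ is the reference quartet. A further quartet, other than $s$, whose angle is near $\bar\beta_j$ is said to be of \emph{type} $j$. We use $K$ \emph{controls}, one of each type, with small masses $a=(a_j)$ and a common parameter $y_C$.

When the slow quartet is massless it feels the potential
\[
   R(\beta)=\sum_{b\ne s}m_bW(y_sy_b,\beta-\beta_b)=\sum_\nu y_s^{|\nu|}R_\nu e^{i\nu\beta},
\]
where the $\beta_b$ do not depend on $\xi$. The coefficients $R_\nu$ are analytic at $y_s=0$, and there $R_\nu=w_\nu\sum m_by_b^\nu e^{-i\nu\beta_b}$ for $\nu\geq 0$. We have
\begin{equation}\label{eqn:VR}
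   \cV(\xi)=\mathrm{const}+m_sR(2\xi)+O(m_s^2).
\end{equation}
The ring yields to any mass that is added and cancels most of its effect on $R$. The next lemma shows that the cancellation is not complete.

\begin{Lemma}\label{lem:response}
Let $y_R$ be small, and let all quartets outside the ring be massless. Then the angles $\bar\beta_j$ form an arrangement. For a quartet of type $j$ with mass $m$ and parameter $y$ we have, at $m=0$ and $y_s=0$,
\[
   \frac{\partial R_\nu}{\partial m}=w_\nu\chi_\nu(y)e^{-i\nu\bar\beta_j},\qquad1\le\nu\le q+1,
\]
where $\chi_\nu$ is analytic for $|y|<1$ and $\chi_\nu''$ does not vanish identically. The function $\Phi$ of this quartet is independent of $j$ and $\xi$, and $\Phi''(y)>0$.
\end{Lemma}
\begin{proof}
The angles are critical by symmetry. The Hessian of $\cU$ in the angles of the ring is circulant. Its eigenvalue on the vector $(e^{i\nu\bar\beta_l})_l$ is
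\[
   \lambda_\nu=K\sum_{k\equiv\nu}k^2W_k(y_R^2)-K\sum_{k\equiv0}k^2W_k(y_R^2),
\]
with congruences modulo $K$. For $\nu\not\equiv0$ and small $y_R$ the first sum dominates, so $\lambda_\nu>0$. The only kernel is the rotation, which is removed by $\beta_0=0$. A massless quartet feels the potential $K\sum_{k\equiv0}W_k(yy_R)e^{ik\beta}$. This has a non-degenerate maximum at each $\bar\beta_j$, and its value $\Phi(y)$ there is a power series with positive coefficients. This proves the first and the last statement.

It suffices to compute the response for $j=0$, because a rotation of the whole ring by $O(m)$ does not change $R_\nu$ to first order. Put $S_\nu(y)=\sum_{k\equiv\nu}kW_k(yy_R)$. The added quartet contributes $m\sum_{\nu\bmod K}iS_\nu e^{i\nu\bar\beta_l}$ to the derivative of $\cU$ with respect to the $l$-th angle of the ring. Up to a rotation, this angle therefore moves by
\[
   -m\sum_{\nu\not\equiv0}iS_\nu\lambda_\nu^{-1}e^{i\nu\bar\beta_l}+O(m^2).
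\]
Inserting this in the formula for $R_\nu$ gives
\[
   \chi_\nu(y)=y^\nu-K\nu\,y_R^\nu\,\lambda_\nu^{-1}S_\nu(y).
\]
Since $K-\nu>\nu+1$, the coefficient of $y^{\nu+1}$ in $S_\nu$ is $\nu w_\nu'y_R^{\nu+1}\ne0$. Hence $\chi_\nu''\not\equiv0$.
\end{proof}

By the $q$-jet of a function of $\xi$ we mean its Taylor coefficients of orders $0,\dots,q$ at $\xi=0$. We write $\Phi_j(y,\xi)$ for the function $\Phi$ of a massless quartet of type $j$.

\begin{Lemma}\label{lem:flat}
There is an arrangement of the ring, the controls and the slow quartet, all of positive mass, with the following properties.
\begin{itemize}
\item[(i)] At $\xi=0$ we have $\cV'=\dots=\cV^{(2q+1)}=0$ and $\cV^{(2q+2)}<0$. The map from $a$ to these $2q+1$ derivatives is a submersion.
\item[(ii)] The $q$-jets of the $K$ functions $\partial_y^2\Phi_j(y_C,\xi)$ span $\R^{q+1}$.
\end{itemize}
\end{Lemma}
\begin{proof}
Choose $y_C$ with $\chi_\nu(y_C)\chi_\nu''(y_C)\ne0$ for $1\le\nu\le q+1$, and let $m_s=0$ for the moment. As $K>2(q+1)$, Lemma~\ref{lem:response} and the discrete Fourier transform give two facts at $a=0$, $y_s=0$. First, $a\mapsto(R_1,\dots,R_{q+1})\in\C^{q+1}$ is a submersion. Second, the $K$ vectors
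\begin{equation}\label{eqn:vectors}
   \bigl(\partial_y^2\Phi_j,\ \partial_y^2\partial_mR_1,\dots,\partial_y^2\partial_mR_{q+1}\bigr)\in\R\times\C^{q+1}
\end{equation}
span, where $m$ and $y$ belong to an additional quartet of type $j$ and are evaluated at $0$ and $y_C$. Fix a vector $a^0$ with equal positive entries, so small that both facts hold for $a$ near $a^0$ and $y_s$ near $0$.

For $a=a^0$ symmetry gives $R_\nu=0$ for $0<\nu<K$ and all $y_s$. So for $\tau$ in any bounded subset of $\C^{q+1}$ and small $y_s$ we can solve
\[
   R_\nu=\tau_\nu y_s^{K-\nu},\qquad1\le\nu\le q+1,
\]
by an analytic function $a(\tau,y_s)=a^0+O(y_s^{K-q-1})$. Then $R_\nu=O(y_s^{K-q-1})$ for $q+1<\nu<K$, and consequently
\[
   y_s^{-K}(R-R_0)=2\re\Bigl(\sum_{\nu=1}^{q+1}\tau_\nu e^{i\nu\beta}+R_Ke^{iK\beta}\Bigr)+O(y_s),
\]
together with derivatives in $\beta$ and $\tau$. A non-zero trigonometric polynomial of degree $q+1$ has no zero of order greater than $2q+2$. Hence $\tau$ is mapped bijectively onto the derivatives of orders $1,\dots,2q+2$ at $\beta=0$ of the sum over $\nu$. By the implicit function theorem (i) can be arranged for $R$ when $y_s$ is small. By \eqref{eqn:VR} it can then be arranged for $\cV$ when $m_s>0$ is small.

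For (ii) differentiate \eqref{eqn:VR} with respect to $m$:
\[
   \Phi_j(y,\xi)=\Phi_j|_{m_s=0}(y)+m_s\,\partial_mR(2\xi)+O(m_s^2).
\]
Given $c$ and $\tau$, some combination of the vectors \eqref{eqn:vectors} has first entry $c$ and further entries $\tau_\nu y_s^{q+1-\nu}$, with coefficients that stay bounded as $y_s\to0$. The same combination of the functions $y_s^{-q-1}\partial_y^2\partial_mR$ equals $2\re\sum\tau_\nu e^{i\nu\beta}+O(y_s)$, up to an additive constant. So for small $y_s$ the number $\partial_y^2\Phi_j|_{m_s=0}$ and the first $q$ derivatives of $\partial_y^2\partial_mR$ at $\beta=0$ form $K$ vectors that span $\R^{q+1}$. This implies (ii) for small $m_s>0$.
\end{proof}

We can now return to positive $\eps$.

\begin{Theorem}\label{thm:equilibrium}
For every $q\ge1$ there is a system of $4q+9$ quartets of positive mass with a relative equilibrium $x^*(0)$ at which
\begin{equation}\label{eqn:deg}
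   \partial_X\tilde f\text{ is invertible},\qquad M<0,\qquad E(\xi)=E(0)+c\,\xi^{2q+2}+O(\xi^{2q+3}),\quad c>0 .
\end{equation}
The map $a\mapsto(E'(0),\dots,E^{(2q+1)}(0))$ is a submersion. Any number of massless quartets of any types, with $\ell$ near $1-y_C$, can be added without affecting \eqref{eqn:deg}. If $\omega_j^*(\ell,\xi)$ is the frequency of such a quartet of type $j$, the $q$-jets of the functions $\partial_\ell\omega_j^*(1-y_C,\xi)$ span $\R^{q+1}$.
\end{Theorem}
\begin{proof}
Add one massless quartet of each type to the arrangement of Lemma~\ref{lem:flat} and apply Lemma~\ref{lem:static}. By \eqref{eqn:limit} and the implicit function theorem, properties (i) and (ii) pass to $-E/\eps$ and $-\partial_\ell\omega_j^*/\eps$ for small $\eps$, after a small change of $a$. Since $E'(0)=0$, the omitted component of $f$ vanishes at $x^*(0)$ as well. Massless quartets contribute only diagonal blocks to the block triangular matrix $\partial_X\tilde f$, so they can be repeated.
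\end{proof}

\section{Solutions with polynomial phases}

Because $M$ and $c$ have opposite signs, the energy level of the equilibrium contains a curve that runs into it. We first find this curve as a formal series.

\begin{Lemma}\label{lem:formal}
Assume \eqref{eqn:deg} and $m_s>0$. There are formal power series $v(\xi)=v_0\xi^{q+1}+\dots$ with $v_0<0$, and $\hat x(\xi)=(\xi,\hat X(\xi))$ with $\hat X=X^*+O(\xi^{q+1})$, such that $f(\hat x)=v\,d\hat x/d\xi$. Their coefficients are given by analytic and algebraic expressions in the Taylor coefficients of $f$ and $H$ at $x^*(0)$.
\end{Lemma}
\begin{proof}
For any $v=O(\xi^{q+1})$ the operator $v\,d/d\xi$ raises the order of a series. Since $\partial_X\tilde f$ is invertible, the equation $\tilde f(x)=v\,d\tilde x/d\xi$ has a unique formal solution $x_v=(\xi,X_v)$ through $x^*(0)$, and
\[
   X_v=X^*+v_0\xi^{q+1}Z+O(\xi^{q+2}).
\]
As $\partial_XH$ vanishes along $x^*$, we obtain
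\[
   H(x_v)=E(0)+\bigl(c+\tfrac12Mv_0^2\bigr)\xi^{2q+2}+O(\xi^{2q+3}).
\]
Take $v_0=-\sqrt{-2c/M}$. Adding $\delta\,\xi^{q+1+k}$ to $v$, with $k\ge1$, changes $X_v$ by $\delta\,\xi^{q+1+k}Z$ and $H(x_v)$ by $Mv_0\delta\,\xi^{2q+2+k}$, up to higher orders. Thus there is a unique $v$ with this leading term and $H(x_v)=E(0)$. Set $\hat x=x_v$.

The difference $f(\hat x)-v\,d\hat x/d\xi$ has only a $G_s$-component. It is annihilated by $dH$, because $H$ is a first integral and is constant along $\hat x$. But $\partial H/\partial G_s=m_sv\ne0$ along $\hat x$, so the difference vanishes.
\end{proof}

Along $\hat x$ an integer combination $\Theta=\sum n_b\theta_b$ of the cyclic angles has the formal derivative
\[
   \hat\Theta'=v^{-1}\sum n_b\,\omega_b(\hat x).
\]
The polar part of this Laurent series is determined by $v$ and the $q$-jet of $\sum n_b\omega_b^*$. We now add light quartets in order to prescribe it.

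\begin{Lemma}\label{lem:tune}
Let $I\subset\{2,\dots,q\}$. One can add to the system of Theorem~\ref{thm:equilibrium} disjoint groups of $2q+2$ quartets, one group for each $i\in\{1\}\cup I$, and change the parameters so that the following holds. All masses are positive, all parameters lie in $\F$, and \eqref{eqn:deg} holds. There are positive integers $\gamma$ and $D$, with $q!$ dividing $D$, and a non-zero integer combination $\Theta_i$ of the angles of each group such that, modulo power series,
\begin{equation}\label{eqn:tune}
   \hat\Theta_1'\equiv-2\pi\gamma\,\xi^{-2},\qquad
   \hat\Theta_i'\equiv2\pi D\,\hat g^{\,i-1}\hat g'\quad(i\in I).
\end{equation}
Here $\hat g=\gamma/\xi+O(\xi)$ is the formal primitive of $\hat\Theta_1'/2\pi$ without constant term.
\end{Lemma}
\begin{proof}
First let the new quartets be massless, so that they do not affect $v$. We claim that any $J\in\R^{q+1}$ is the $q$-jet of a rational combination $\sum n_b\omega_b^*$ over $2q+2$ new quartets, in such a way that the derivative of this jet with respect to $q+1$ of the $\ell_b$ is invertible.

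By Theorem~\ref{thm:equilibrium} there are $q+1$ quartets for which the jets of $\partial_\ell\omega^*$ are independent. Give them the weight $1$. The jets of the functions $\omega_j^*(\ell,\cdot)$ with $\ell$ near $1-y_C$ span $\R^{q+1}$ as well, since a linear form that annihilates them annihilates their $\ell$-derivatives. So $q+1$ further quartets with suitable real weights produce the sum $J$. Replace these weights by nearby rationals, and restore the sum by moving the $\ell_b$ of the first $q+1$ quartets. This proves the claim.

Apply the claim to the jet of $-2\pi\xi^{-2}v$ and multiply the weights by a common denominator $\gamma$. This gives $\Theta_1$ and $\hat g$. For $i\in I$ the series $2\pi v\hat g^{\,i-1}\hat g'$ has no pole, because $i\le q$. Apply the claim to its jet, and multiply all these weights by a common denominator $D$ that is divisible by $q!$. Now \eqref{eqn:tune} holds, and we keep the integers fixed.

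Next give every new quartet the mass $\delta$, and use the implicit function theorem three times. First solve $E'(0)=\dots=E^{(2q+1)}(0)=0$ for some of the $a_j$. After this the coefficients of $v$ and $\hat x$ are analytic in the remaining parameters. Then solve the first condition in \eqref{eqn:tune} for $q+1$ of the $\ell_b$ in group $1$, and then the other conditions for $q+1$ of the $\ell_b$ in each of the other groups. At $\delta=0$ each set of equations is independent of the unknowns of the later steps, and its Jacobian in its own unknowns is invertible. Hence there is a solution with $\delta>0$.

All requirements are semialgebraic conditions, with coefficients in $\Q(\pi)$, on the parameters and on the numbers $\rho_b,h_b,G_b,\cos\alpha_b,\sin\alpha_b$ at the equilibrium. They have a real solution, so by the Tarski--Seidenberg theorem they have one in the real closed field $\F$.
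\end{proof}

All coefficients of $v$ and of $\hat x-x^*(0)$ now lie in $\F$, and every element of $\F$ is a computable real number. To obtain a true solution we use the Hukuhara--Turrittin theorem in the following form \cite[Theorem 3.1]{PS03}. If $\hat A$ is a matrix of formal Laurent series over the algebraically closed field $\F(i)$, then there is an invertible matrix $\hat S$ of formal Laurent series in a root of $\xi$, over the same field, with
\[
   \hat S'=\hat A\hat S-\hat S\Lambda,\qquad\Lambda=Q'(\xi)+C/\xi .
\]
The matrix $Q$ is diagonal, its entries are polynomials without constant term in a root of $1/\xi$, and $C$ is constant and commutes with $Q$.

\begin{Lemma}\label{lem:true}
For every $k$ there are a rational $\xi_0>0$ and a computable function $X(\xi)$ on $(0,\xi_0]$ that agrees with $\hat X$ up to $O(\xi^k)$, such that $(\xi,X(\xi))$ is a forward orbit of \eqref{eqn:red}. Along it $\xi$ decreases from $\xi_0$ to $0$ as $t$ runs through $[0,\infty)$.
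\end{Lemma}
\begin{proof}
Write $X$ as the Taylor polynomial of $\hat X$ of degree $q+2$ plus $\xi^{q+2}Y$. Then $\dot\xi=\xi^{q+1}(v_0+O(\xi))$, with a remainder that is analytic in $(\xi,Y)$. This gives the last statement. With $\xi$ as independent variable the equations become $Y'=\mathcal F(\xi,Y)$, where $\xi^p\mathcal F$ is analytic near $(0,0)$ for some $p$. They have a formal solution $\hat Y=O(\xi)$.

Apply the theorem just quoted to $\hat A=\partial_Y\mathcal F(\xi,\hat Y)$, and choose $\lambda\geq 0$ such that $\hat S$ and $\hat S^{-1}$ are $O(\xi^{-\lambda})$. We may assume $k\ge p+2\lambda+\|C\|$. Let $Y_0$ and $S$ be truncations of $\hat Y$ and $\hat S$, and put $A=(S'+S\Lambda)S^{-1}$. If the truncations are long enough, then
\begin{equation}\label{eqn:trunc}
   \mathcal F(\xi,Y_0)-Y_0'=O(\xi^{k+2\lambda+1}),\qquad\partial_Y\mathcal F(\xi,Y_0)-A=O(\xi^{k+2\lambda+1}).
\end{equation}

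Let $\mathcal B_l$ be the space of continuous functions on $(0,\xi_0]$ with finite norm $\sup\xi^{-l}|\phi(\xi)|$. On a block of $\Lambda$ where $Q$ is the scalar $Q_j$ and $C$ is $C_j$, define
\[
   (T_0\phi)(\xi)=\int_{\xi_j}^\xi e^{Q_j(\xi)-Q_j(u)}(\xi/u)^{C_j}\phi(u)\,du .
\]
We take $\xi_j=\xi_0$ if $\re Q_j\to-\infty$ as $\xi\to0$, and $\xi_j=0$ otherwise. Let $l=k+\lambda$ and let $\xi_0$ be small. In the first case $\re Q_j(u)-(l+\|C\|)\log u$ increases on $(0,\xi_0]$, and in the second case $\re Q_j$ does not increase. In both cases the integrand is bounded by $\xi^l$ times the norm of $\phi$. Hence $T=ST_0S^{-1}$ maps $\mathcal B_{k+2\lambda}$ to $\mathcal B_k$ with norm $O(\xi_0)$, and $(T\phi)'=AT\phi+\phi$.

For real $\phi$ the function $Y=Y_0+\re T\phi$ is a solution if and only if
\[
   \phi=\mathcal F(\xi,Y_0+\re T\phi)-Y_0'-\re(AT\phi).
\]
The constant and the linear part of the right-hand side are small by \eqref{eqn:trunc}. The rest is $O(\xi^{-p}|T\phi|^2)$, with the corresponding Lipschitz bound, and $2k-p\ge k+2\lambda$. So for small $\xi_0$ the right-hand side is a contraction of the unit ball of real functions in $\mathcal B_{k+2\lambda}$. It is specified by finitely many numbers in $\F(i)$. Its iterates starting from $0$ are computable and converge at a geometric rate, so the fixed point is computable.
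\end{proof}

Now fix $n\ge1$ and set
\[
   q=4n+5,\qquad i_j=2n+4+2j\quad(j=0,\dots,n),\qquad I=\{2n+4,\dots,4n+5\}.
\]
The set $I$ consists of the numbers $i_j$ and $i_j+1$. We abbreviate
\[
   g=\frac{\Theta_1}{2\pi},\qquad F_j=\frac{\Theta_{i_j}}{2\pi},\qquad F_j^+=\frac{\Theta_{i_j+1}}{2\pi}.
\]

\begin{Theorem}\label{thm:phases}
The $N$-body problem with the masses of Lemma~\ref{lem:tune} has a bounded solution without collisions, defined for $t\ge0$ and with computable initial state, along which $\xi$ decreases to $0$, $g=\gamma/\xi+O(\xi)$, and
\begin{equation}\label{eqn:phases}
   F_j=\frac{D}{i_j}\,g^{i_j}+\frac{c_j}g+O(g^{-2}),\qquad
   F_j^+=\frac{D}{i_j+1}\,g^{i_j+1}+c_j+O(g^{-1})
\end{equation}
for some constants $c_0,\dots,c_n\in\F$.
\end{Theorem}
\begin{proof}
Take $k=3q+2$ in Lemma~\ref{lem:true}. Then $d\theta_b/d\xi=\omega_b/\dot\xi$ agrees with its formal series up to $O(\xi^q)$. So each $\Theta_i$ agrees with a formal primitive of $\hat\Theta_i'$ up to $O(\xi^{q+1})$. The constants of integration can be chosen freely and independently, because the groups are disjoint and the $\theta_b$ are cyclic.

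Choose the constant of $\Theta_1$ so that $g=\hat g+O(\xi^{q+1})$. Then $g^i=\hat g^{\,i}+O(\xi^2)$ for $i\le q$. By \eqref{eqn:tune}, the difference $\Theta_i/2\pi-Dg^i/i$ is a free constant, plus an $\F$-multiple of $\xi=\gamma/g+O(g^{-2})$, plus $O(\xi^2)$. For $i=i_j$ take the constant to be zero, which defines $c_j$. For $i=i_j+1$ take it to be $c_j$.

The value of each $\Theta_i$ at $\xi_0$ is an explicit Laurent polynomial plus the integral of a bounded computable function, so it is computable. Give it to one angle of the group with non-zero weight, and start all other $\theta_b$ and $\varphi_0$ at zero. The reduced orbit converges to $x^*(0)$, where all $\rho_b,h_b$ are positive. Hence the solution is bounded and has no collisions.
\end{proof}

\section{Undecidability}

Only the angles modulo $2\pi$ can be read from the positions of the bodies, so congruences are now modulo $1$. The next lemma says that, when $g$ is very close to an integer $k$, the angles $F_j$ can display any integers in units of $1/k$. The angles $F_j^+$ certify that what is displayed are integers.

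\begin{Lemma}\label{lem:digits}
Consider the solution of Theorem~\ref{thm:phases}, and let $k$ be a large integer.
\begin{itemize}
\item[(i)] If $g=k+O(k^{-2n-2})$, then $kF_j\equiv F_j^++O(k^{-1})$ for all $j$.
\item[(ii)] Given integers $x_0,\dots,x_n$, for every large $k$ there is a time at which
\[
   |g-k|\le2k^{-2n-3},\qquad F_j\equiv x_j/k+O(k^{-2}),\qquad F_j^+\equiv O(k^{-1}).
\]
\end{itemize}
\end{Lemma}
\begin{proof}
Write $g=k+\delta$ with $\delta=O(k^{-2n-2})$. For $i\le q$ we have
\[
   Dg^i/i=Dk^i/i+Dk^{i-1}\delta+O(k^{i-2}\delta^2),
\]
and the first term on the right is an integer. Since $i_j\le4n+4$, equation \eqref{eqn:phases} gives
\begin{equation}\label{eqn:lin}
   F_j\equiv Dk^{i_j-1}\delta+c_j/k+O(k^{-2}),\qquad F_j^+\equiv Dk^{i_j}\delta+c_j+O(k^{-1}).
\end{equation}
Multiplying the first congruence by the integer $k$ proves (i).

For (ii) choose $\delta_0,\dots,\delta_n$ successively, with $|\delta_j|\le k^{1-i_j}$ and
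\[
   Dk^{i_j-1}(\delta_0+\dots+\delta_j)\equiv(x_j-c_j)/k .
\]
The later terms $\delta_l$, $l>j$, would change the left-hand side by $O(k^{-2})$, because $i_{j+1}=i_j+2$. The sum $\delta=\sum\delta_j$ satisfies $|\delta|\le2k^{-2n-3}$. As $g$ is continuous and tends to infinity, it takes the value $k+\delta$ at some time. Now use \eqref{eqn:lin} and (i).
\end{proof}

We need the nine unknowns theorem of Matiyasevich, proved in \cite{Jones82}. For every recursively enumerable set $\mathcal S\subset\N=\{0,1,\dots\}$ there is a polynomial $\Pi$ with integer coefficients such that
\[
   w\in\mathcal S\iff\Pi(w,x_1,\dots,x_9)=0\ \text{ for some }x_1,\dots,x_9\in\N .
\]
Accordingly we take $n=9$ and $q=41$. There are $4q+9=173$ quartets in Theorem~\ref{thm:equilibrium}, and Lemma~\ref{lem:tune} adds $21$ groups of $84$. Thus $B=1937$, $N=4B+1=7749$ and $d=2B+2=3876$. For a state $\mathbf p$ let $\mathbf p_w$ be the state obtained by translating all bodies by $w$ along the first coordinate axis.

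\begin{Theorem}\label{thm:main}
There are $7749$ positive masses in $\F$ and a computable state $\mathbf p$ of the Newtonian $N$-body problem in $\R^{3876}$ whose forward orbit is bounded, is free of collisions, and has the following property. For every recursively enumerable set $\mathcal S\subset\N$ there is an open set $U$ of configurations, semialgebraic over $\Q$, such that for all $w\in\N$
\[
   \text{the forward orbit of }\mathbf p_w\text{ enters }U\iff w\in\mathcal S .
\]
\end{Theorem}
\begin{proof}
Let $\mathbf p$ be the initial state in Theorem~\ref{thm:phases}. For an arbitrary configuration, define $\zeta_b$ and $z_b$ from the position of the first body of quartet $b$ relative to the central body, and let $w$ be the first coordinate of the central body. The functions
\[
   u=\sin\xi,\qquad\sigma=\tan\pi g,\qquad\sigma_j=\tan\pi F_j,\qquad\sigma_j^+=\tan\pi F_j^+
\]
are rational expressions in the real and imaginary parts of $\zeta_0/|\zeta_0|$, $\zeta_s/|\zeta_s|$ and the $z_b/|z_b|$. So they are continuous and semialgebraic over $\Q$ on the open set where they are defined.

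Let $\Pi$ represent $\mathcal S$, and let $\Delta\ge1$ bound its degree. Choose a rational $\kappa$ with $|\kappa\gamma/\pi-1|<\frac1{10}$, and put $\eta_j=\sigma_j/\sigma_0$ for $j=1,\dots,9$. For a small rational $u_0>0$ define $U$ by
\begin{gather}
   0<u<u_0,\qquad|\sigma|<u^{2n+2},\qquad(\sigma_j^+)^2<u\quad(j=0,\dots,9),\label{eqn:U1}\\
   \tfrac12\kappa u<\sigma_0<\tfrac32\kappa u,\label{eqn:U2}\\
   \eta_j>-\tfrac12,\qquad u\Bigl(w^2+\sum\eta_j^2\Bigr)^{2\Delta}<1,\qquad|\Pi(w,\eta_1,\dots,\eta_9)|<\tfrac12 .\label{eqn:U3}
\end{gather}
Along the orbit $u=\gamma g^{-1}(1+o(1))$ as $u\to0$.

Suppose $w\in\mathcal S$, with $\Pi(w,x_1,\dots,x_9)=0$, and put $x_0=1$. At the times given by Lemma~\ref{lem:digits}(ii) we have $\sigma=O(k^{-2n-3})$, $\sigma_j^+=O(k^{-1})$ and $\sigma_j=\pi x_j/k+O(k^{-2})$. In particular $\eta_j\to x_j$ as $k\to\infty$. All conditions hold for large $k$, so the orbit enters $U$.

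Conversely, suppose the orbit is in $U$ at some time, and let $k$ be the integer nearest to $g$. It is large if $u_0$ is small. The constants below depend only on the solution and on $\Pi$. Let $\bar F_j\in(-\frac12,\frac12)$ be congruent to $F_j$. By \eqref{eqn:U1} we have $g=k+O(k^{-2n-2})$ and $F_j^+\equiv O(k^{-1/2})$. Lemma~\ref{lem:digits}(i) then provides integers $x_j$ with
\[
   k\bar F_j=x_j+O(k^{-1/2}).
\]
Condition \eqref{eqn:U2} places $k\bar F_0$ between $0.4$ and $1.7$, so $x_0=1$. By \eqref{eqn:U3}, the numbers $w$ and $\eta_j$ are $O(k^{1/(4\Delta)})$. Hence $\sigma_j=O(k^{-3/4})$ and $\sigma_j=\pi\bar F_j(1+O(k^{-1}))$, which gives
\[
   \eta_j=x_j+O\bigl(k^{1/(4\Delta)-1/2}\bigr),\qquad
   \Pi(w,x_1,\dots,x_9)=\Pi(w,\eta_1,\dots,\eta_9)+O(k^{-1/4}).
\]
For small $u_0$ it follows that $x_j>-1$ and $|\Pi(w,x_1,\dots,x_9)|<1$. These are integers, so $x_j\in\N$ and $\Pi(w,x_1,\dots,x_9)=0$. Thus $w\in\mathcal S$.
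\end{proof}

Let $\mathcal S$ be the set of codes of triples consisting of a Turing machine, an input, and an output with which the machine halts on that input. Then Theorem~\ref{thm:main} says that the flow is Turing complete in the sense of the introduction, with a single target set $U$. One can also translate $U$ instead of $\mathbf p$. It follows that no algorithm decides whether the one orbit of $\mathbf p$ enters a given open semialgebraic set defined over $\Q$.

The orbit itself is very regular. It tends to a rigid motion, and its angles have the expansions \eqref{eqn:phases}. The undecidability comes from the arithmetic of these angles and not from chaos. The extra dimensions are used to make the angles exactly cyclic, so that each can be tuned separately and its constant of integration chosen at will. In $\R^3$ the reduction provides only one such angle. It would be interesting to know whether the phases of normal modes can take the place of the others, and whether the initial state can be made rational.

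\end{document}
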